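\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\makeatletter
\renewcommand\section{\@startsection{section}{1}{\z@}{-3ex}{2ex}{\centering\normalfont\scshape}}
\makeatother
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\DeclareMathOperator{\co}{co}
\DeclareMathOperator{\aco}{aco}

\begin{document}

\begin{center}
{\scshape\large Approachable Points without Needlepoints:\\[0.3ex]
Rearrangement-Invariant Spaces and Compact Convex Sets}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}\small
\noindent{\scshape Abstract.} Ji and Cui proved that approachable points are needlepoints in Orlicz function spaces, and found a $1/2$-Banach space in which this fails along a line. We construct a separable rearrangement-invariant space on $(0,1)$, $p$-convex for every $p<1$, which has a dense set of approachable points and no nonzero needlepoint. All its compact convex subsets are locally convex. In a second quasi-Banach space every point is approachable and the Krein--Milman theorem fails, although zero is again the only needlepoint. We also give a necessary and sufficient growth condition on an Orlicz function for the existence of nonzero needlepoints.
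\end{quote}

\section{Introduction}

Roberts \cite{Ro77} showed that the Krein--Milman theorem \cite{KM40} does not extend to all $F$-spaces. The usual route to such examples passes through needlepoints. These are limits of means of finite families of small vectors whose convex hulls stay near a segment. If the hulls are only required to stay bounded, one obtains the approachable points. Writing $\mathcal N(X)$ and $\mathcal A(X)$ for the two sets, we have
\begin{equation}\label{eq:chain}
\mathcal N(X)\ne\{0\}\ \Longrightarrow\
\begin{array}{c}\text{some compact convex subset}\\ \text{of $X$ is not locally convex}\end{array}
\ \Longrightarrow\ \mathcal A(X)\ne\{0\}.
\end{equation}
The first implication comes from the method of Roberts (see \cite{KP80} and \cite[Chapter 9]{KPR84}), and the second is due to Kalton \cite[Theorem 1]{Ka80}. Kalton and Peck \cite[Section 5]{KP80} asked whether $\mathcal A(X)=\mathcal N(X)$ in every quasi-Banach space.

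Ji and Cui \cite[Theorems 1.1 and 1.2]{JC26} recently proved this equality for Orlicz spaces on $(0,1)$. There the common set is either $\{0\}$ or the closure of the bounded functions. They also answered the general question negatively by a $1/2$-Banach space in which $\mathcal A(X)$ is a line, $\mathcal N(X)=\{0\}$, and all compact convex sets are locally convex \cite[Theorem 1.3]{JC26}. Their example is a quotient of an $\ell_{1/2}$-sum, and the exponent is used in \cite[Lemma 4.2]{JC26}. Thus the equality might still have held in rearrangement-invariant spaces, or in $p$-Banach spaces with $p$ close to one, or whenever all points are approachable. We disprove each of these statements and show that neither implication in \eqref{eq:chain} can be reversed.

Scalars are real, $\mu$ is Lebesgue measure, and $\|\cdot\|_q$ refers to $L^q$. A convex set is called locally convex if its relative topology has a base of convex neighborhoods at each point. The remaining terms are defined in Section~\ref{sec:prelim}.

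\begin{theorem}\label{thm:ri}
There is a separable rearrangement-invariant quasi-Banach space $X$ on $(0,1)$, which is $p$-convex for every $p<1$ and satisfies $L^q\subset X\subset L^p$ for all $p<1<q$, such that
\[
\mathcal A(X)=X\cap L^1,\qquad \mathcal N(X)=\{0\}.
\]
The subspace $\mathcal A(X)$ is dense and proper, and $X^*=\{0\}$. Every compact convex subset of $X$ is locally convex and is the closed convex hull of its extreme points.
\end{theorem}

Both the equality and the alternative for $\mathcal A(X)$ in the Orlicz theorem therefore fail for rearrangement-invariant spaces. The range $p<1$ is the largest possible, since a normed space has no nonzero approachable point. In the construction, functions of small quasi-norm are sorted into finitely many types at each scale. A bound on the convex hull forces functions of one type to overlap, and a sampling argument turns this overlap into a failure of compactness.

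\begin{theorem}\label{thm:all}
There is a separable quasi-Banach space $Y$, $p$-normable for every $p<1$, such that
\[
\mathcal A(Y)=Y,\qquad \mathcal N(Y)=\{0\},
\]
and $Y$ contains a nonempty compact convex set without extreme points.
\end{theorem}

Here the gap between the two sets is as large as it can be. The theorem also shows that needlepoints are not necessary for the failure of the Krein--Milman theorem. We do not know whether $Y$ can be chosen rearrangement invariant.

For Orlicz spaces, the two alternatives are distinguished in \cite[Theorem 3.1]{JC26} by the existence of certain probability laws. A condition on the function itself is given in \cite[Proposition 3.4]{JC26} when $\varphi(u)/u$ is bounded at infinity, extending \cite[Section 4]{KP80}. By duality we obtain a condition with no such restriction.

\begin{theorem}\label{thm:orlicz}
Let $\varphi$ be a monotone Orlicz function, and give $L^\varphi(0,1)$ the modular topology. Then $\mathcal N(L^\varphi)=\{0\}$ if and only if there are numbers $a_j\ge0$ with $\sum_ja_j<\infty$ and
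\begin{equation}\label{eq:criterion}
\liminf_{u\to\infty}\frac1u\sum_{j:\,a_ju\ge1}\varphi(a_ju)>0.
\end{equation}
\end{theorem}

By \cite[Theorem 1.2]{JC26}, this is also the exact condition for the Krein--Milman theorem to hold in $L^\varphi(0,1)$.

\section{Preliminaries}\label{sec:prelim}

For a finite family $F=(f_i)$, put $\aco F=\{\sum_ia_if_i:\sum_i|a_i|\le1\}$. The next definition follows \cite{Ka80,KP80}.

\begin{definition}
A point $x$ of a metrizable topological vector space is \emph{approachable} if there is a bounded set $V$ with the following property. Every neighborhood $U$ of zero contains a finite family $F$ whose arithmetic mean lies in $x+U$ and for which $\aco F\subset V$. It is a \emph{needlepoint} if the same holds with the last inclusion replaced by $\co F\subset[0,x]+U$.
\end{definition}

Both properties pass to images under continuous linear maps, and continuous linear functionals vanish at approachable points. If $F_m$ are families for a needlepoint along a decreasing base of neighborhoods, then $\bigcup_m\aco F_m$ is totally bounded. Indeed, each $\aco F_m$ is compact, and these sets are eventually contained in $[-x,x]+U$ for every $U$.

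\begin{definition}
A quasi-Banach space is \emph{$p$-normable} if $\|\sum_ix_i\|^p\le C\sum_i\|x_i\|^p$ for some $C$ and all finite families. A quasi-Banach function lattice is \emph{$p$-convex} if $\|(\sum_i|x_i|^p)^{1/p}\|^p\le C\sum_i\|x_i\|^p$. It is \emph{rearrangement invariant} if membership of $x$ and the value of $\|x\|$ depend only on the distribution of $|x|$.
\end{definition}

\begin{definition}
A \emph{monotone Orlicz function} is a nonzero nondecreasing function $\varphi:[0,\infty)\to[0,\infty)$ with $\varphi(0+)=\varphi(0)=0$. The space $L^\varphi$ consists of the $x$ with $\int\varphi(a|x|)<\infty$ for some $a>0$. In the \emph{modular topology}, $x_m\to0$ means that $\int\varphi(a|x_m|)\to0$ for all $a>0$.
\end{definition}

The first construction uses the functions
\[
\kappa(s)=\begin{cases}s,&0\le s\le1,\\ (1+\ln s)^{-1},&s>1,\end{cases}
\qquad \psi(s)=s\kappa(s).
\]
The function $\psi$ is continuous and increasing, and $\psi(s)\le s^q$ for $1\le q\le2$. For $m\ge1$ and $0<a\le1$,
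\begin{gather}
\kappa(s)\le1/m\qquad(s\notin[e^{-m},e^m]),\label{eq:kappa}\\
a^2\psi(s)\le\psi(as)\le a\bigl(1+\ln(1/a)\bigr)\psi(s).\label{eq:scale}
\end{gather}
Since $\psi(s)/s^2$ is nonincreasing, $\sqrt\psi$ is subadditive. Hence
\begin{equation}\label{eq:sum}
\psi(s_1+\dots+s_m)\le m\bigl(\psi(s_1)+\dots+\psi(s_m)\bigr).
\end{equation}
For a measurable $h\ge0$, possibly constant, set
\[
J_h(f)=\int_{\{h>0\}}h\,\psi(|f|/h)\,d\mu=\int_{\{h>0\}}|f|\,\kappa(|f|/h)\,d\mu.
\]
This increases with $|f|$ and is at most $\|f\|_1$.

\begin{lemma}\label{lem:indep}
If $S=\sum_i\xi_i$ is a finite sum of independent, bounded, nonnegative random variables, then for every $t>0$,
\[
J_t\bigl((S-\E S)_+\bigr)\le2\sum_i\E\,\xi_i\kappa(\xi_i/t).
\]
\end{lemma}

\emph{Proof.} By scaling, take $t=1$. Put $S'=\sum_i\xi_i\chi_{\{\xi_i\le1\}}$ and $S''=S-S'$. Then $(S-\E S)_+\le|S'-\E S'|+S''$, and
\[
\E\psi(|S'-\E S'|)\le\operatorname{Var}S'\le\sum_i\E\psi(\xi_i)\chi_{\{\xi_i\le1\}}.
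\]
As $\kappa$ decreases on $[1,\infty)$, we have $\psi(S'')\le\sum_i\psi(\xi_i)\chi_{\{\xi_i>1\}}$. Apply \eqref{eq:sum}. \qed

The following variables are of the kind used by Roberts to produce needlepoints in $L^p$; see \cite[Chapter 9]{KPR84}.

\begin{lemma}\label{lem:spread}
For every $\delta>0$ there is a finitely valued random variable $Z\ge0$ with $\E Z=1$, $\Prob\{Z\ne0\}\le\delta$, and $\E Z\kappa(aZ)\le\delta$ for all $a\ge0$.
\end{lemma}

\emph{Proof.} Take an integer $m\ge2/\delta$. Let $Z$ equal $e^{3ml}$ with probability $e^{-3ml}/m$ for $1\le l\le m$, and zero otherwise. At most one of the numbers $ae^{3ml}$ lies in $[e^{-m},e^m]$, so \eqref{eq:kappa} gives $\E Z\kappa(aZ)\le2/m$. \qed

\section{A rearrangement-invariant space without needlepoints}\label{sec:ri}

We choose the parameters in stages, starting with $c_0=1$. At stage $k\ge1$ put
\begin{gather*}
B_k=e^{2^k},\qquad M_k=\lceil2^kB_k^4\rceil,\qquad N_k=\lceil4^kc_{k-1}^2\rceil,\\
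R_k=\lceil2^kB_k^3M_kN_kc_{k-1}\rceil,\qquad L_k=e^{R_k^2}.
\end{gather*}
For $r=1,\dots,R_k$ in turn, choose a variable $Z_{k,r}$ and then a finite set $I_{k,r}$. The variable is given by Lemma~\ref{lem:spread} with
\begin{equation}\label{eq:delta}
\delta=\bigl(R_k^4L_k\max(\{1\}\cup I_{k,1}\cup\dots\cup I_{k,r-1})\bigr)^{-1}.
\end{equation}
The set $I_{k,r}\subset\{L_k^{3\cdot2^j}:j\ge0\}$ is disjoint from $I_{k,1},\dots,I_{k,r-1}$ and has at least $\max\{M_k,4^kR_k\E Z_{k,r}^2\}$ elements. Let $\Lambda_k=\bigcup_rI_{k,r}$ and $Q_k=2^{|\Lambda_1|+\dots+|\Lambda_k|}$. Finish the stage by choosing an integer
\[
n_k\ge\max\Bigl\{Q_k,\ \prod_r\|Z_{k,r}\|_\infty,\ e^{2^kR_k^2}\max\Lambda_k\Bigr\}
\]
and setting $c_k=B_k^4n_k\max\Lambda_k$. In particular,
\begin{equation}\label{eq:order}
R_j^2\le L_j\le\min\Lambda_j\le\max\Lambda_j\le c_j\le2^{-k}R_k\qquad(1\le j<k).
\end{equation}

To $t\in\Lambda_k$ attach the \emph{window} $W(t)=[n_kt/B_k,\,B_kn_kt]$, and let $\Delta_k$ be the union of these windows. The choices above give
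\begin{equation}\label{eq:windows}
c_{k-1}<2kR_k^2Q_k\le\min\Delta_k,\qquad B_k^3\max\Delta_k=c_k.
\end{equation}
Consecutive points of $\Lambda_k$ have ratio at least $L_k^3>B_k^5$. Thus all windows are disjoint, and $B_k^3\Delta_k$ meets no window of any stage.

Let $\mathcal T$ be the set of measurable $h\ge0$ such that
\[
\sum_{r=1}^{R_k}\max_{t\in I_{k,r}}n_kt\,\mu\{h\in W(t)\}\le2^{-k}\qquad(k\ge1).
\]
It contains every $h$ whose values avoid the windows. Define
\[
\rho_0(f)=\sup_{h\in\mathcal T}J_h(f),\qquad
\rho_k(f)=R_k\sum_{r=1}^{R_k}\max_{t\in I_{k,r}}J_t(f)\quad(k\ge1),
\]
and put $\rho=\sup_{k\ge0}\rho_k$ and $\|f\|=\inf\{a>0:\rho(f/a)\le1\}$. Let $X$ be the closure of $L^\infty$ in $\{f:\|f\|<\infty\}$. By \eqref{eq:scale}, $\rho$ and $\|\cdot\|$ have the same bounded sets and the same null sequences.

The functional $\rho_0$ measures the $L^1$-norm, except for mass placed in a few windows from each set $I_{k,r}$. The functionals $\rho_k$ obstruct averaging, as the peaks of the Orlicz function do in \cite{Ka80}. Here the obstruction acts on functions which use the same windows.

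\begin{lemma}\label{lem:space}
The space $X$ is a separable rearrangement-invariant quasi-Banach lattice. It is $p$-convex for all $p<1$, and $L^q\subset X\subset L^p$ continuously for $p<1<q$. For every totally bounded $V\subset X$,
\begin{equation}\label{eq:tails}
\lim_{T\to\infty}\ \sup_{z\in V}\rho(z\chi_{\{|z|>T\}})=0.
\end{equation}
\end{lemma}

\emph{Proof.} Let $s^p=\sum_iw_is_i^p>0$ be a convex combination. The indices with $s_i^p\ge s^p/2$ contribute at least $s^p/2$. For them, \eqref{eq:scale} bounds $\psi(s)/s^p$ by a constant multiple of $\psi(s_i)/s_i^p$. Thus $\psi(s)\le C_p\sum_iw_i\psi(s_i)$, and consequently
\[
\rho\Bigl(\bigl(\textstyle\sum_iw_i|f_i|^p\bigr)^{1/p}\Bigr)\le C_p\max_i\rho(f_i).
\]
This gives $p$-convexity and the quasi-triangle inequality. Since $1\in\mathcal T$, for $1<q\le2$ we have
\[
\int\psi(|f|)\le\rho(f)\le\max\Bigl\{\|f\|_1,\ \sup_kR_k^2L_k^{1-q}\|f\|_q^q\Bigr\}.
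\]
The supremum is finite, so the inclusions follow. The density of $L^2$ gives separability. A Cauchy sequence is Cauchy in measure, and Fatou's lemma for each $J_h$ gives completeness.

If $f,f'\ge0$ are equimeasurable simple functions, any $h\in\mathcal T$ can be copied in distribution from each level set of $f$ to the corresponding level set of $f'$. Hence $\rho(f)=\rho(f')$, and monotone convergence removes the restriction to simple functions. Finally, $|z|\chi_{\{|z|>T\}}\le2|z-g|$ when $\|g\|_\infty\le T/2$. A finite net of bounded functions now gives \eqref{eq:tails}. In particular, $f\in X$ exactly when $\rho(f\chi_{\{|f|>T\}})\to0$, so $X$ is solid and rearrangement invariant. \qed

We next construct the families which approach the constant function.

\begin{lemma}\label{lem:family}
For each $k\ge1$ there is a finite family $(g_i)$ of nonnegative simple functions of integral one with the following properties.
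\begin{enumerate}
\item[(1)] Its arithmetic mean $\bar g$ satisfies $\|\bar g-1\|_2\le2^{1-k}$.
\item[(2)] $\rho(g_i)\le2^{1-k}$ for every $i$.
\item[(3)] If $f=\sum_i\lambda_ig_i$, where $\lambda_i\ge0$ and $a=\sum_i\lambda_i\le2^k$, then $\rho_j((f-a)_+)\le2+14a$ for all $j\ge1$.
\end{enumerate}
\end{lemma}

\emph{Proof.} Write $R,L,n,I_r$ for $R_k,L_k,n_k,I_{k,r}$. Take independent variables $Z_t$, $t\in\Lambda_k$, with $Z_t$ distributed as $Z_{k,r}$ for $t\in I_r$. For $\tau\in I_1\times\dots\times I_R$ put $G_\tau=\prod_rZ_{\tau_r}$. Thus $\E G_\tau=1$ and $G_\tau\le n$.

Attach to each $\tau$ the same large number of indices $i$, and write $\tau(i)=\tau$ for these indices. Conditionally on all the $Z_t$, let the $g_i$ be independent. If $\tau(i)=\tau$, let $g_i$ take the value $n\tau_s$ with conditional probability $G_\tau/(Rn\tau_s)$ for $1\le s\le R$, and the value zero otherwise. Its conditional mean is $G_\tau$. This finite probability space can be realized on $(0,1)$.

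The conditional mean of $\bar g$ is $\prod_r\bigl(|I_r|^{-1}\sum_{t\in I_r}Z_t\bigr)$, whose variance is at most $(1+4^{-k}/R)^R-1\le2\cdot4^{-k}$. The conditional variance of $\bar g$ tends uniformly to zero with the number of indices. This gives (1).

For $h\in\mathcal T$ and $\tau=\tau(i)$, \eqref{eq:kappa} gives
\[
J_h(g_i)\le2^{-k}\|g_i\|_1+\sum_sn\tau_s\,\mu\{h\in W(\tau_s)\}\le2^{1-k}.
\]
If $1\le j\le k$ and $t\in\Lambda_j$, then $g_i/t>e^{2^kR^2}$ on the support of $g_i$. Hence $\rho_j(g_i)\le2^{-k}$. For $j>k$ and $f$ as in (3), we have $f\le ac_k$, and \eqref{eq:order} gives
\[
\rho_j(f)\le R_j^2L_j^{-1}\|f\|_2^2\le R_j^2L_j^{-1}c_ka^2\le2^{-k}a^2.
\]
This completes (2) and proves (3) for $j>k$.

Let now $j\le k$. Put $D_r=\sum_i\lambda_i\prod_{s\le r}Z_{\tau_s(i)}$, so that $D_0=a$. We can write $D_r=\sum_{u\in I_r}\alpha_uZ_u$, where the $\alpha_u\ge0$ depend only on the variables indexed by $I_1,\dots,I_{r-1}$ and have sum $D_{r-1}$. Conditional use of Lemma~\ref{lem:indep}, together with \eqref{eq:delta}, gives $J_t((D_r-D_{r-1})_+)\le2aR^{-4}$ for every $t>0$. By \eqref{eq:sum}, $J_t((D_R-a)_+)\le2aR^{-2}$. Therefore
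\begin{equation}\label{eq:drift}
\rho_j((D_R-a)_+)\le2a.
\end{equation}

It remains to estimate $y=(f-D_R)_+$. For any event $A$ determined by the $Z_u$, a second conditional use of Lemma~\ref{lem:indep} gives
\begin{equation}\label{eq:jumps}
J_t(y\chi_A)\le\frac2R\sum_i\lambda_i\,\E(G_{\tau(i)}\chi_A)\sum_{s=1}^R\kappa\bigl(\lambda_in\tau_s(i)/t\bigr).
\end{equation}
At most one argument in the inner sum lies in $[1/L,L]$, and $\kappa\le R^{-2}$ outside this interval. Hence $J_t(y)\le4a/R$. For $j<k$ it follows from \eqref{eq:order} that $\rho_j(y)\le4a$.

For $j=k$, fix $\theta\in I_1\times\dots\times I_R$ and let
\[
A_r=\{Z_{\theta_s}=0\text{ for all }s>r\}.
\]
By \eqref{eq:delta}, $\mu(A_r^c)\le(R^3L\theta_r)^{-1}$. Splitting at $y=L\theta_r$, we obtain
\begin{equation}\label{eq:hidden}
J_{\theta_r}(y\chi_{A_r^c})\le L\theta_r\,\mu(A_r^c)+R^{-2}\|y\|_1\le R^{-2}(1+a).
\end{equation}
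Fix $i$ and put $\tau=\tau(i)$. Let $r_0$ be the last index at which $\tau$ and $\theta$ agree, with $r_0=1$ if there is none. Then $G_\tau\chi_{A_r}=0$ for $r<r_0$.

We claim that at most one pair $(r,s)$ with $r\ge r_0$ has $\lambda_in\tau_s/\theta_r\in[1/L,L]$. The ratios $\tau_s/\theta_r$ have the form $L^{3(2^\alpha-2^\beta)}$, so all such pairs give the same ratio. If it differs from one, it determines $\alpha$ and $\beta$, and hence $s$ and $r$. If it equals one, then $\tau_s=\theta_r$, which forces $s=r=r_0$. This proves the claim. Thus
\[
\sum_{r\ge r_0}\sum_s\kappa(\lambda_in\tau_s/\theta_r)\le2,
\]
and \eqref{eq:jumps} yields $R\sum_rJ_{\theta_r}(y\chi_{A_r})\le4a$. Add \eqref{eq:hidden} and maximize over $\theta$ to get $\rho_k(y)\le1+5a$. Since $(f-a)_+\le y+(D_R-a)_+$, assertion (3) follows from \eqref{eq:sum} and \eqref{eq:drift}. \qed

The next estimate applies to arbitrary signed families. It will exclude needlepoints, give local convexity of compact convex sets, and identify $\mathcal A(X)$.

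\begin{proposition}\label{prop:key}
Let $V\subset X$ be bounded. Let $F_m$ be finite families with $\aco F_m\subset V$ and $\max_{f\in F_m}\|f\|\to0$. If $x_m\in\co F_m$ converge in measure to $x$, then for every $T\ge0$,
\[
\|x\|_1\le\eta(T):=\sup_{z\in V}\rho(z\chi_{\{|z|>T\}}).
\]
\end{proposition}

\emph{Proof.} Replacing $V$ by its solid hull does not change $\eta$. After restricting $F_m$ to a set of measure at least $1-1/m$, we may therefore assume that its members are bounded. Choose $H\ge1$ with $\rho\le H$ on $V$, and fix $k_0\ge1$ with $c_{k_0-1}\ge T$. Consider one family $F_m=(f^i)$ for which $\varepsilon=\max_i\rho(f^i)\le1$. Write $x_m=\sum_iw_if^i$, omitting zero weights, and regard $w$ as a probability on the indices.

\emph{Decomposition by windows.} Let $f$ be a member of the family. The function $B_k^3|f|\chi_{\{|f|\in\Delta_k\}}$ belongs to $\mathcal T$, and testing $\rho_0$ with it gives
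\begin{equation}\label{eq:mass}
\|f\chi_{\{|f|\in\Delta_k\}}\|_1\le B_k^3\varepsilon.
\end{equation}
The numbers $n_kt\,\mu\{|f|\in W(t)\}$, $t\in\Lambda_k$, therefore have sum at most $B_k^4$. From each $I_{k,r}$ select $M_k$ points at which they are largest. Let $\Gamma_k(f)$ be the set of selected points, and put
\[
f_k=f\sum_{t\in\Gamma_k(f)}\chi_{\{|f|\in W(t)\}},\qquad f_0=f-\sum_{k\ge1}f_k.
\]
Each unselected number is at most $1/M_k$ times the sum over its set $I_{k,r}$. As $B_k^4/M_k\le2^{-k}$, we have $|f_0|\in\mathcal T$. Hence $\|f_0\|_1=J_{|f_0|}(f)\le\varepsilon$.

Choose $k_1\ge k_0$ such that $f^i_k=0$ for all $i$ and all $k>k_1$. By \eqref{eq:mass} and Markov's inequality, the set
\[
\Omega=\Bigl\{\sum_iw_i|f^i_k|\le R_k\text{ for all }k\ge1\Bigr\}
\]
has measure at least $1-\varepsilon$.

\emph{Concentration of class means.} Two indices belong to the same \emph{$k$-class} if their functions have the same sets $\Gamma_1,\dots,\Gamma_k$. There are at most $Q_k$ such classes. Let $\bar f^i_k$ be the $w$-conditional mean of the functions $f^l_k$ over the $k$-class of $i$. We claim that
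\begin{equation}\label{eq:conc}
\int\min\{|\bar f^i_k|,1\}\le\frac{4HB_k^3M_k}{R_k}\le\gamma_k:=\frac{4H2^{-k}}{N_kc_{k-1}}.
\end{equation}
We use random signs as in \cite[proof of Theorem 3.1]{JC26}. Let $\Gamma=\Gamma_k(f^i)$, and let $P_t(\omega)$ be the conditional probability in this class that $|f^l(\omega)|\in W(t)$. Draw $n_k$ independent members of the class according to the conditional weights. Give them independent symmetric signs, and let $z\in V$ be their average. If one drawn member has modulus in $W(t)$ at $\omega$, at least one of its two signs gives $|z(\omega)|\ge t/B_k$. Thus
\[
\Prob\{|z(\omega)|\ge t/B_k\}\ge\tfrac12\bigl(1-(1-P_t(\omega))^{n_k}\bigr)\ge\tfrac14\min\{1,n_kP_t(\omega)\}.
\]
Since $\Gamma$ has $M_k$ points in each $I_{k,r}$, it follows that
\[
\frac1{4B_k^2}\sum_{t\in\Gamma}\int\min\{t,n_ktP_t\}\le\E\sum_{t\in\Gamma}J_t(z)\le\frac{M_kH}{R_k}.
\]
Now $|\bar f^i_k|\le B_k\sum_{t\in\Gamma}n_ktP_t$ and $t\ge1$, which proves \eqref{eq:conc}.

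Put $u^i_k=\bar f^i_k\chi_{\{|\bar f^i_k|>1\}}$ if the $k$-class of $i$ has weight at least $(R_kQ_k)^{-1}$, and $u^i_k=0$ otherwise. The classes of the second kind have total weight at most $1/R_k$. By \eqref{eq:mass}, \eqref{eq:conc} and the definition of $\Omega$,
\begin{equation}\label{eq:trim}
\begin{gathered}
\mu\{u^i_k\ne0\}\le\gamma_k,\qquad |u^i_k|\le R_k^2Q_k\ \text{ on }\Omega,\\
\sum_iw_i\|\bar f^i_k-u^i_k\|_1\le\gamma_k+B_k^3/R_k\le5H2^{-k}.
\end{gathered}
\end{equation}

\emph{A random convex combination.} Start with $w^{k_0-1}=w$. For $k=k_0,\dots,k_1$, draw $N_k$ indices $i(k,l)$ independently from $w^{k-1}$. Let $w^k$ be the average of the $N_k$ probabilities obtained by conditioning $w$ on their $k$-classes. The ratio $w^{k-1}_i/w_i$ is constant on each $k$-class. Hence the conditional expectation of $w^k$, given the earlier draws, is $w^{k-1}$. In particular, every $i(k,l)$ has law $w$, and
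\[
z=\sum_iw^{k_1}_if^i\in V,\qquad \E z=x_m.
\]
Put $z_k=N_k^{-1}\sum_lu_k^{i(k,l)}$ and $v=z-\sum_{k=k_0}^{k_1}z_k$. Since $\sum_iw^k_if^i_k=N_k^{-1}\sum_l\bar f_k^{i(k,l)}$, telescoping gives
\begin{align*}
v={}&\sum_iw^{k_1}_i\sum_{0\le k<k_0}f^i_k
+\sum_{j=k_0+1}^{k_1}\sum_i(w^j_i-w^{j-1}_i)\sum_{k_0\le k<j}f^i_k\\
&+\sum_{k=k_0}^{k_1}\frac1{N_k}\sum_l\bigl(\bar f_k^{i(k,l)}-u_k^{i(k,l)}\bigr).
\end{align*}
Conditionally on the earlier draws, the $j$th term of the middle sum is, at each point, a centered average of $N_j$ independent variables bounded by $c_{j-1}$. Its expected $L^1$-norm is at most $c_{j-1}N_j^{-1/2}\le2^{-j}$. With $b=1+\sum_{1\le k<k_0}B_k^3$, we deduce from \eqref{eq:mass} and \eqref{eq:trim} that
\begin{equation}\label{eq:rest}
\E\|v\|_1\le b\varepsilon+12H2^{-k_0},\qquad c_{k-1}\,\mu\{z_k\ne0\}\le4H2^{-k}.
\end{equation}

\emph{The integral of $|z|$.} Let $A$ be the set where $|z|>T$ and $|z|$ lies in no window. Then $|z|\chi_A\in\mathcal T$, so $\int_A|z|\le\eta(T)$. On $\Omega\setminus A$ we have
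\begin{equation}\label{eq:pointwise}
|z|\le2|v|+\sum_{k=k_0}^{k_1}c_{k-1}\chi_{\{z_k\ne0\}}.
\end{equation}
This is clear where all the $z_k$ vanish. At any other point let $k$ be the last index with $z_k\ne0$. We may suppose that $|z|>c_{k-1}\ge T$. Then $|z|\in\Delta_j$ for some $j\ge k$. By \eqref{eq:windows} and \eqref{eq:trim},
\[
|z|\ge2kR_k^2Q_k\ge2|z-v|,
\]
and so $|z|\le2|v|$.

Integrate \eqref{eq:pointwise} and take expectations. By \eqref{eq:rest},
\[
\int_\Omega|x_m|\le\E\int_\Omega|z|\le\eta(T)+2b\varepsilon+32H2^{-k_0}.
\]
As $m\to\infty$, we have $\varepsilon\to0$ and $x_m\chi_\Omega\to x$ in measure. Apply Fatou's lemma, and then let $k_0\to\infty$. \qed

\emph{Proof of Theorem~\ref{thm:ri}.} Proposition~\ref{prop:key} with $T=0$ gives $\mathcal A(X)\subset L^1$. Conversely, let $x\in X\cap L^1$. By \eqref{eq:tails} there are simple functions $x'$ arbitrarily close to $x$ with $|x'|\le|x|$. Fix one, take $2^k\ge\|x'\|_\infty$, and realize the family of Lemma~\ref{lem:family} independently of $x'$. As $k\to\infty$, the functions $x'g_i$ tend uniformly to zero in $X$, and their mean tends to $x'$.

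Every absolutely convex combination of these functions is dominated by $|x|+|x'|(f-1)_+$ for some $f\in\co\{g_i\}$. By independence, $\rho_0(x'(f-1)_+)\le\|x\|_1$. For $j\ge1$, summation over the values $a$ of $|x'|$ gives
\[
\rho_j\bigl(x'(f-1)_+\bigr)\le\sum_a\mu\{|x'|=a\}\,\rho_j\bigl((af-a)_+\bigr)\le2+14\|x\|_1.
\]
These bounds do not depend on $x'$ or $k$, so $x$ is approachable.

Thus $\mathcal A(X)=X\cap L^1$ is dense, and $X^*=\{0\}$. If $X$ were contained in $L^1$, the closed graph theorem would make integration a nonzero continuous functional. Hence $\mathcal A(X)\ne X$. The families for a needlepoint have their absolutely convex hulls in a totally bounded set. Proposition~\ref{prop:key} and \eqref{eq:tails} therefore give $\mathcal N(X)=\{0\}$.

Finally, let $K\ne\emptyset$ be compact and convex, and put $V=K-K$. Let $C_\delta$ be the closed convex hull of $\{f\in V:\|f\|\le\delta\}$. Since $V$ is compact and absolutely convex, the same two results give $\bigcap_{\delta>0}C_\delta=\{0\}$. We finish as in \cite[Section 4]{JC26}. By compactness, each neighborhood of zero contains some $C_\delta$. The sets $K\cap(y+C_\delta)$ thus form a base of convex relative neighborhoods at $y\in K$. A locally convex compact convex set embeds affinely and homeomorphically in a Hausdorff locally convex space \cite{La76,Ro78}, where the Krein--Milman theorem applies. \qed

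\section{A space in which every point is approachable}\label{sec:all}

For Theorem~\ref{thm:all} we use step functions on the square $[0,1)^2$. We arrange that different parts of a function are averaged at different scales, which prevents a convex hull from following a single segment. The building blocks are almost additive functionals, in the spirit of Ribe's example \cite{Ri79}.

Begin with the trivial partition of each axis. At step $k\ge1$, cut a longest interval into $n_k$ equal parts, using the first axis for odd $k$ and the second for even $k$. Let $S_k$ be the space of functions constant on the cells of the resulting grid, and let $S=\bigcup_kS_k$.

The number $n_k$ is chosen as follows. Take an integer $m_k\ge\max\{m_{k-1},1+\dim S_{k-1}\}$, with $m_0=2$, such that the $L^1$-ball of radius $2^k$ in $S_{k-1}$ is a union of $m_k$ sets of diameter at most $2^{-k}$. Put
\[
d_k=\frac{4^{-k}}{3\ln(m_k+2)},\qquad p_k=\frac1{1+d_k},
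\]
and take $n_k$ with $n_k^{d_k}\ge4^k$. Every interval that appears is eventually cut.

Define a nonlinear map $\Theta_k:S_k\to S_{k-1}$. On a cell $U$ of stage $k-1$, the value of $\Theta_kx$ is
\[
\Bigl(\frac1{\mu(U)}\int_Ux_+^{p_k}\Bigr)^{1/p_k}-\Bigl(\frac1{\mu(U)}\int_Ux_-^{p_k}\Bigr)^{1/p_k}.
\]
This map is continuous and fixes $S_{k-1}$. Hence $\pi_kx=\Theta_{k+1}\cdots\Theta_lx$, for $x\in S_l$ and $l>k$, defines a map $\pi_k:S\to S_k$. If $\E_k$ denotes conditional expectation onto $S_k$, then
\begin{equation}\label{eq:local}
\pi_k(ux)=u\,\pi_kx\quad(u\in S_k),\qquad |\pi_kx|\le\E_k|x|.
\end{equation}
In particular, $\|\pi_kx\|_1$ is nondecreasing in $k$. If $x\in S_k$ is supported in one of the $n_k$ strips created at step $k$, then
\begin{equation}\label{eq:strip}
|\Theta_kx|=n_k^{-d_k}\E_{k-1}|x|\le4^{-k}\E_{k-1}|x|.
\end{equation}
Each $\pi_k$ preserves dependence on a single variable. Set
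\[
q_k(x)=\sum_{j\ge k}2^{-j}\|\pi_jx\|_1,\qquad q=q_0.
\]

\begin{lemma}\label{lem:additive}
For $x_1,\dots,x_m\in S_k$,
\begin{equation}\label{eq:theta}
\Bigl\|\Theta_k\sum_ix_i-\sum_i\Theta_kx_i\Bigr\|_1\le d_k\ln(m+1)\sum_i\|x_i\|_1.
\end{equation}
For $x_1,\dots,x_m\in S$ with $m\le m_{k+1}$,
\begin{equation}\label{eq:pi}
\Bigl\|\pi_k\sum_ix_i-\sum_i\pi_kx_i\Bigr\|_1\le2^{-k}\sum_iq_k(x_i).
\end{equation}
Each $q_k$ is a quasi-norm with constant $3$, and $(S,q)$ is $p$-normable for every $p<1$.
\end{lemma}

\emph{Proof.} Work on one cell with normalized measure. If $u$ is a sum of $m+1$ nonnegative functions, the sum of their $L^{p_k}$-quasi-norms lies between $(m+1)^{-d_k}\|u\|_{p_k}$ and $\|u\|_{p_k}$. With $x=\sum_ix_i$, apply this to both decompositions
\[
u=x_++\sum_i(x_i)_-=x_-+\sum_i(x_i)_+.
\]
As $u\le\sum_i|x_i|$, subtraction gives \eqref{eq:theta}.

For arbitrary $m$, denote the left side of \eqref{eq:pi} by $e_k$, and put $\ell=\ln(m+2)$. Treating the error at level $j$ as one more summand in \eqref{eq:theta}, we get
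\[
e_{j-1}\le(1+d_j\ell)e_j+d_j\ell\sum_i\|\pi_jx_i\|_1.
\]
Since $e_j=0$ for large $j$, iteration gives, with $\sigma_k=\sum_{j>k}d_j$,
\begin{equation}\label{eq:iterate}
e_k\le(m+2)^{\sigma_k}\sum_{j>k}d_j\ell\sum_i\|\pi_jx_i\|_1.
\end{equation}
If $m\le m_{k+1}$, then $d_j\ell\le4^{-j}/3$ for $j>k$. This proves \eqref{eq:pi}, and summation gives the quasi-triangle inequality for $q_k$.

For general $m$, \eqref{eq:iterate} gives
\[
q_k\Bigl(\sum_ix_i\Bigr)\le\bigl(1+2(m+2)^{\sigma_k}\ell\bigr)\sum_iq_k(x_i).
\]
Now $q_k\le q\le(1+2^{k+1})q_k$ and $\sigma_k\to0$. Hence $q(\sum_{i\le m}x_i)\le C_\gamma m^\gamma\sum_iq(x_i)$ for every $\gamma>0$. Given $p<1$, take $p(1+\gamma)<1$ and suppose that $\sum_iq(x_i)^p\le1$. At most $2^{(l+1)p}$ terms satisfy $2^{-l-1}<q(x_i)\le2^{-l}$, and their sum has quasi-norm at most $C_\gamma2^{(l+1)p(1+\gamma)-l}$. These bounds decay geometrically, so the Aoki--Rolewicz theorem bounds $q(\sum_ix_i)$ by a constant. \qed

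Call $h\in S$ \emph{admissible} if $|h|\le1$ and $h$ depends only on the first variable. Put
\[
\|x\|=\sup\{q(hx):h\text{ admissible}\},
\]
so that $q(x)\le\|x\|\le2\|x\|_1$. Let $Y$ and $Y_0$ be the completions of $S$ under $\|\cdot\|$ and $q$. Both are separable and $p$-normable for every $p<1$.

The next lemma allows us to average a family on one cell while leaving its members almost unchanged on another.

\begin{lemma}\label{lem:two}
Let $U,V$ be cells of stage $k_1$ whose projections on each axis are disjoint. Let $F\subset S$ be finite, with $q\le1$ on $\co F$, and let $x\in\co F$. For every $k\ge k_1$ there are finitely many $f_i\in\co F$, $f_i^\circ\in F$ and positive weights $w_i$ of sum one such that
\[
\Bigl\|\chi_U\Bigl(\pi_kx-\sum_iw_i\pi_kf_i\Bigr)\Bigr\|_1\le3\cdot2^{-k},\qquad
\max_i\|\chi_V(\pi_kf_i-\pi_kf_i^\circ)\|_1\le3\cdot2^{-k}.
\]
\end{lemma}

\emph{Proof.} If $F\subset S_k$, a convex representation of $x$ gives both estimates with error zero. We pass from $k>k_1$ to $k-1$, allowing each error to grow by $3\cdot2^{-k}$. For $f\in\co F$ we have $\|\pi_kf\|_1\le2^k$. For $u,v\in S_k$ of $L^1$-norm at most $2^k$, \eqref{eq:theta} gives
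\begin{equation}\label{eq:lip}
\|\Theta_ku-\Theta_kv\|_1\le\|u-v\|_1+2^{-k}.
\end{equation}
Also, $\Theta_k$ commutes with multiplication by $\chi_U$ and by $\chi_V$.

The strip cut at step $k$ misses $U$ or $V$. If it misses $U$, then $\pi_{k-1}=\pi_k$ on $U$. In this case keep the same data and apply \eqref{eq:lip} on $V$.

Otherwise $\pi_{k-1}=\pi_k$ on $V$. Divide the indices into at most $m_k$ groups $G$, in each of which the $\pi_{k-1}f_i$ have $L^1$-diameter at most $2^{-k}$. Put $w_G=\sum_{i\in G}w_i$. By Carath\'eodory's theorem there are convex coefficients $(v_i)_{i\in G}$, at most $1+\dim S_k\le m_{k+1}$ of them nonzero, with
\[
\sum_{i\in G}v_i\pi_kf_i=w_G^{-1}\sum_{i\in G}w_i\pi_kf_i.
\]
Let $f_G=\sum_{i\in G}v_if_i$, and let $f_G^\circ$ be any one of the $f_i^\circ$ with $i\in G$. By \eqref{eq:pi}, $\pi_kf_G$ is within $2^{-k}$ of the displayed vector. The diameter bound now shows that the error on $V$ grows by at most $2\cdot2^{-k}$.

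On $U$, the distance from $\pi_kx$ to $\sum_Gw_G\pi_kf_G$ is at most $4\cdot2^{-k}$. Applying $\Theta_k$ adds at most $2^{-k}$, by \eqref{eq:lip}. Since there are at most $m_k$ groups, \eqref{eq:theta} allows us to move $\Theta_k$ inside the sum at a further cost of $2^{-k}$. \qed

\emph{Proof of Theorem~\ref{thm:all}.} We verify the three remaining assertions in turn.

\emph{Approachability.} Let $x\in S_l$. Each interval $A$ of the first axis at stage $l$ is cut at some step $j(A)>l$. Consider all functions of the first variable of the form
\[
g=\sum_An_{j(A)}\chi_{A'},
\]
where $A'$ is one of the $n_{j(A)}$ pieces of $A$. Their arithmetic mean is one. For $g$ in their absolutely convex hull we have $\E_l|g|\le1$. If $h$ is admissible, then so is $\pi_l(hg)$, and $\pi_l(hgx)=x\,\pi_l(hg)$ by \eqref{eq:local}. Splitting the series for $q$ at $l$ gives
\[
q(hgx)\le\|\pi_l(hg)\|_\infty\|x\|+2^{-l}\|x\|_1.
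\]
Thus the absolutely convex hull of the family $(gx)$ is bounded by $\|x\|+2^{-l}\|x\|_1$. For a member $g$ of the original family, \eqref{eq:strip} at each step $j(A)$ gives $\|\pi_l(hg)\|_\infty\le4^{-l}$. Letting $l\to\infty$ with $x$ fixed, we obtain arbitrarily small families with mean $x$ and with absolutely convex hulls bounded by $\|x\|+1$. This bound and the density of $S$ give $\mathcal A(Y)=Y$.

\emph{The compact convex set.} Let $K_0$ consist of the $x\in S$ which depend only on the second variable and satisfy $\|x\|_1\le1$. For a function $x$ of the second variable and an admissible $h$, we have $\pi_k(hx)=(\pi_kh)(\pi_kx)$. Indeed, at each step one factor already belongs to the coarser space. Hence $\|x\|=q(x)$ for these functions. By \eqref{eq:pi}, for $x,x'\in K_0$,
\[
\|x-x'\|\le2\|\pi_l(x-x')\|_1+2^{1-l}\le2\|\pi_lx-\pi_lx'\|_1+10\cdot2^{-l}.
\]
Since $\pi_lK_0$ is bounded in a finite-dimensional space, $K_0$ is totally bounded. Its closure $K$ in $Y$ is compact and convex.

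We exclude extreme points by the argument of Roberts \cite{Ro77}. For an interval $A$ of the second axis at stage $l$, let $K_A$ be the closure of the members of $K_0$ supported in $[0,1)\times A$. These finitely many compact convex sets have convex hull $K$, so every extreme point belongs to one of them. If $A$ was created at step $j$, then \eqref{eq:strip} gives $\|x\|\le2\cdot4^{-j}+2^{1-j}$ for the members of $K_0$ supported there. The least such $j$ tends to infinity with $l$. Thus only zero could be extreme. But zero is the midpoint of the distinct points $1,-1\in K$.

\emph{Absence of nonzero needlepoints.} Multiplication by an admissible $h$ extends to an operator from $Y$ to $Y_0$, with a bound independent of $h$. These operators separate points. Indeed, given $y\ne0$, take $x\in S$ sufficiently close to $y$ and choose $h$ with $q(hx)\ge\|x\|/2$. It therefore suffices to prove that $\mathcal N(Y_0)=\{0\}$.

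Suppose that $0\ne y\in\mathcal N(Y_0)$. After scaling $y$ and perturbing its families, we have finite families $F_\nu\subset S$ with means $x_\nu\to y$, and numbers $\varepsilon_\nu\to0$, with the following properties. On $F_\nu$ we have $q\le\varepsilon_\nu$. Each $f\in\co F_\nu$ satisfies $q(f)\le1$ and $q(f-\lambda x_\nu)\le\varepsilon_\nu$ for some $\lambda\in[0,1]$.

Pass to a subsequence such that $\pi_kx_\nu\to y_k\in S_k$ for every $k$. Then $y_{k-1}=\Theta_ky_k$ and $\|y_{k-1}\|_1\le\|y_k\|_1\le2^k$. The $y_k$ are not all zero. Otherwise the inequality
\[
q(x_\nu)\le2\|\pi_kx_\nu\|_1+3q_k(x_{\nu'})+3q(x_\nu-x_{\nu'})
\]
would give $y=0$, on letting $\nu$, $k$ and $\nu'$ tend to infinity in this order.

Some $y_{k_1}$ is nonzero on two cells $U,V$ in different rows and different columns. If not, each $y_k$ would be supported in one row or in one column. Either property passes from $y_k$ to $y_{k-1}$, so one of them would hold for all $k$. The supporting strip is cut infinitely often. At these steps \eqref{eq:strip} would give $\|y_{k-1}\|_1\le2^{-k}$, forcing all the $y_k$ to vanish.

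By \eqref{eq:local}, there is $\alpha>0$ such that $\|\chi_Uy_k\|_1>\alpha$ and $\|\chi_Vy_k\|_1>\alpha$ for all $k\ge k_1$. Fix such a $k$ with $13\cdot2^{-k}<\alpha$. Choose $\nu$ so that $\varepsilon_\nu\le4^{-k}$ and both lower bounds hold for $\pi_kx_\nu$. Apply Lemma~\ref{lem:two} to $F_\nu$ and $x_\nu$, and choose $\lambda_i\in[0,1]$ with $q(f_i-\lambda_ix_\nu)\le4^{-k}$. By \eqref{eq:pi} and the definition of $q$,
\[
\|\pi_kf_i-\lambda_i\pi_kx_\nu\|_1\le3\cdot2^{-k},\qquad\|\pi_kf_i^\circ\|_1\le2^{-k}.
\]
The estimate on $V$ gives $\lambda_i\alpha\le7\cdot2^{-k}$ for every $i$. The estimate on $U$ gives $(1-\sum_iw_i\lambda_i)\alpha\le6\cdot2^{-k}$. Together they give $\alpha\le13\cdot2^{-k}$, a contradiction. \qed

\section{A growth criterion for Orlicz functions}\label{sec:orlicz}

We use the following result of Ji and Cui. It combines Lemma 2.4 of \cite{JC26} and its proof with Theorems 1.2 and 3.1 there.

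\begin{proposition}[\cite{JC26}]\label{prop:JC}
For a monotone Orlicz function $\varphi$ there are a continuous nondecreasing $\Phi$ and constants $b,C>0$ with $\Phi(u)=u$ on $[0,1]$ and $\varphi(bu)\le C\Phi(u)\le\varphi(2bu)$ for $u>1$, such that the following holds. We have $\mathcal N(L^\varphi)\ne\{0\}$ if and only if there are $0<c\le1$, $H>0$ and finitely valued random variables $Y_m\ge0$ satisfying
\begin{equation}\label{eq:laws}
\begin{gathered}
\E Y_m=c,\qquad \E\Phi(aY_m)\le Ha\quad(0<a\le1),\\
\lim_{m\to\infty}\E\Phi(aY_m)=0\quad(a>0).
\end{gathered}
\end{equation}
\end{proposition}

\emph{Proof of Theorem~\ref{thm:orlicz}.} For a summable sequence $(a_j)$ and $\alpha>0$, the number of $j$ with $a_ju\ge\alpha$ is $o(u)$. Hence the lower limit in \eqref{eq:criterion} is unchanged if we use another positive threshold or add a constant to each summand. Put $\Phi_0=(\Phi-1)_+$. After rescaling the sequence, the condition of the theorem is therefore equivalent to the existence of a summable nonnegative sequence with
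\begin{equation}\label{eq:dual}
\liminf_{u\to\infty}\frac1u\sum_j\Phi_0(a_ju)>0.
\end{equation}

Suppose that \eqref{eq:laws} and \eqref{eq:dual} both hold. Since $a_j\le1$ for all but finitely many $j$, dominated convergence gives $\sum_j\E\Phi_0(a_jY_m)\to0$. On the other hand, for some $\delta,u_0>0$,
\[
\sum_j\E\Phi_0(a_jY_m)\ge\delta\,\E Y_m\chi_{\{Y_m>u_0\}}\ge\delta\bigl(c-u_0\E\Phi(Y_m/u_0)\bigr)\longrightarrow\delta c.
\]
This contradiction proves that the condition is sufficient.

Suppose now that no summable sequence satisfies \eqref{eq:dual}, and fix $m\ge1$. For $u\ge1$ consider the continuous function
\[
h_u(a)=\frac{\Phi(mu)}u+\frac{\Phi_0(au)}{au}\qquad(0\le a\le1),
\]
where the second term is zero at $a=0$. We claim that some convex combination of the $h_u$ is everywhere smaller than $1/m$. Otherwise the Hahn--Banach theorem in $C[0,1]$ gives a probability measure $\nu$ with $\int h_u\,d\nu\ge1/m$ for all $u\ge1$. With $\nu_l=\nu((2^{-l-1},2^{-l}])$, monotonicity gives
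\[
\frac um\le1+\Phi_0(mu)+\sum_{l\ge0}\lceil2^{l+1}\nu_l\rceil\,\Phi_0(2^{-l}u).
\]
Take the sequence consisting of $m$ and of $\lceil2^{l+1}\nu_l\rceil$ copies of $2^{-l}$ for each $l$. It has sum at most $m+4$ and satisfies \eqref{eq:dual}, contrary to our assumption.

Choose a convex combination $\sum_iw_ih_{u_i}<1/m$. Let $Y_m$ equal $u_i$ with probability $w_i/u_i$, and zero otherwise. Then $\E Y_m=1$, $\E\Phi(mY_m)<1/m$, and $\E\Phi_0(aY_m)\le a$ for $0<a\le1$. Since $\Phi(v)\le v+\Phi_0(v)$, these variables satisfy \eqref{eq:laws} with $c=1$ and $H=2$. Thus $\mathcal N(L^\varphi)\ne\{0\}$. \qed

\end{document}
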